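\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PN}{\mathcal P(\mathbb N_0)}
\newcommand{\Poi}{\mathrm{Poi}}

\title{A short proof of the Poisson--Feller limit\\ for copy numbers in a diploid population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bi-parental Moran model of size $N$, let a newborn receive each genetic element of its parents with probability $\tfrac12$. Pfaffelhuber and Wakolbinger proved that, as $N\to\infty$, the mean copy number converges to Feller's branching diffusion $Z$, and the empirical distribution of copy numbers converges in measure to $\Poi(Z)$. We give a short proof based on one drift inequality and Scheff\'e's identity. It needs no third moments and no analysis of limit points of occupation measures. It also works under the weakest possible initial condition: no single individual carries a macroscopic number of elements.

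\medskip\noindent
\textbf{Keywords:} slow-fast system; Poisson approximation; Feller branching diffusion; bi-parental Moran model.\\
\textbf{MSC:} 92D15; 60J80; 60F17.
\end{abstract}

\section{Introduction and main result}\label{intro}

\citet{PW} introduced a model for the number of transposable elements carried by the members of a diploid population. Its large population limit has two time scales: the distribution of copy numbers relaxes quickly to a Poisson law, whose parameter diffuses slowly. The purpose of this note is to give a simpler proof of their limit theorem.

There are $N$ individuals, and the \emph{type} of an individual is the number of genetic elements (GEs) in its genome. At rate $N^2/2$, three individuals are sampled uniformly with replacement. The first is replaced by a child of the other two, who inherits each of their GEs independently with probability $\tfrac12$. Write $\PN$ for the probability measures $x=(x_0,x_1,\dots)$ on $\mathbb N_0$, with the weak topology, and $e_m$ for the unit mass at $m$. The empirical type distribution $X^N=(X^N_t)_{t\ge0}$ is a Markov chain on
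\[
E_N:=\{x\in\PN: Nx_k\in\mathbb N_0\text{ for all }k\}
\]
which moves from $x$ to $x+(e_m-e_n)/N$ at rate
\begin{equation}\label{rates}
\frac{N^2}{2}\,x_n\sum_{k,l}x_kx_l\binom{k+l}{m}2^{-(k+l)}.
\end{equation}
Its mean is $Z^N_t:=\sum_k kX^N_t(k)$. The limit is the pair $(Z,X)$ given by
\begin{equation}\label{limit}
dZ_t=\sqrt{Z_t}\,dW_t,\quad Z_0=z,\qquad\qquad X_t=\Poi(Z_t).
\end{equation}
Here $W$ is a Brownian motion, $\Poi(\lambda)$ is the Poisson law with mean $\lambda$, and $\Poi(0)=e_0$.

Let $\mathcal D(S)$ be the set of c\`adl\`ag paths $[0,\infty)\to S$. The \emph{weighted occupation measure} of $\xi\in\mathcal D(\PN)$ is the probability measure $\Gamma_\xi(dt,dx):=e^{-t}\,dt\,\delta_{\xi_t}(dx)$. Paths \emph{converge in measure} if their weighted occupation measures converge weakly; see \citet{Kurtz91}.

\begin{theorem}\label{T1}
Let $X^N$ be the $E_N$-valued Markov chain with rates \eqref{rates}. Suppose that, for some $z\ge0$,
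\begin{equation}\label{init}
Z^N_0\xrightarrow{N\to\infty}z
\qquad\text{and}\qquad
\frac1N\sum_k k^2X^N_0(k)\xrightarrow{N\to\infty}0
\qquad\text{in probability.}
\end{equation}
Then $(Z^N,X^N)$ converges in distribution to the pair $(Z,X)$ from \eqref{limit}, where $\mathcal D(\mathbb R_+)$ carries the Skorokhod topology and $\mathcal D(\PN)$ the topology of convergence in measure.
\end{theorem}

The theorem of \citet{PW} has the same conclusion. In place of the second condition in \eqref{init} it assumes $\sup_N\E[\sum_kk^3X^N_0(k)]<\infty$, which implies that condition by Markov's inequality. Theorem~\ref{T1} therefore contains their result. It is proved in Section~\ref{proof}.

\section{Perspectives and background}\label{background}

\begin{remark}[Why the proof is short]\label{rem:idea}
Let $D(x)$ be the variance of $x$ minus its mean. The martingale $Z^N$ has predictable quadratic variation $\int_0^t(Z^N_r+\tfrac34D(X^N_r))\,dr$, so one wants $|D(X^N)|$ to be small on average. Closeness of $X^N$ to $\Poi(Z^N)$ in the weak topology does not give this, because part of the second moment might escape to infinity. The earlier proofs exclude such a loss by bounding third moments.

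However, the drift of the second factorial moment is exactly $-\frac N4D$. Since that moment cannot become negative, the average of $D$ is at most $o(1)$. An escape to infinity would make $D$ positive, so this one-sided bound already rules it out. Scheff\'e's identity makes this precise in one line; see \eqref{scheffe}. Weak closeness, in turn, follows from the drift inequality \eqref{drift}, which compares the generating function of $X^N$ directly with that of $\Poi(Z^N)$.
\end{remark}

\begin{remark}[Earlier proofs]
\citet{PW} (we refer to the arXiv version) expand the generator on arbitrary products of generating functions, and bound third moments with the help of computer algebra. They prove tightness of the occupation measures and identify the limit points through a characterization of random Poisson laws, obtained from random partitions. \citet{AP} turn this approach into an abstract slow-fast theorem, and use it also for biased and for uniform inheritance, which we do not treat. Their application to the present model again involves tightness of occupation measures, a characterization of the equilibria of the fast dynamics, and a third moment bound. The last comes from a computer-assisted spectral analysis of a $6\times6$ matrix.

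None of these steps is needed below. What we retain from \citet{PW} are the test functions $\rho_1,\rho_2,\psi_s$, the identities \eqref{identities}, which we rederive, and the idea of controlling the quadratic variation through $D$. Repeated halving of the argument $s$ also underlies their characterization of random Poisson laws. Like them, we rely on \citet{EK} for a general criterion for convergence to a diffusion.
\end{remark}

\begin{remark}[Origin of the tools]
The fast part of the dynamics is the mean-field equation of the binomial reshuffling model of \citet{CM}. As \citet{CG} point out, it belongs to a class of kinetic equations for which \citet{BT} proved exponential relaxation in the metric $\sup_s|\psi_s(x)-\psi_s(y)|/s^2$, with $\psi_s$ as in Definition~\ref{def}. This is a discrete version of the Fourier metrics of \citet{GTW}. Step~2 in the proof of Proposition~\ref{P:poi} adapts that contraction to a finite population with a moving mean. Lyapunov functions are a classical tool for processes forced onto a manifold \citep{Katz}, and Step~4 is the argument of \citet{Scheffe}.
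\end{remark}

\begin{remark}[The initial condition is sharp]\label{rem:sharp}
\citet{PW} suggest that uniformly integrable second moments at time $0$ might suffice for their argument. Condition \eqref{init} is weaker still, and it is necessary for the conclusion. Indeed, suppose that $Z^N\Rightarrow Z$. Then $Z_0^N\to z$ in probability. If $L_N$ is the largest initial type, then $\frac1N\sum_kk^2X_0^N(k)\le Z_0^NL_N/N$, so it suffices to see that $L_N/N\to0$ in probability. Mark an individual of type $L_N$. It is replaced at an exponential time $\theta_N$ of rate $N/2$. Given the past, the type $B_N$ of its successor has mean $Z^N_{\theta_N-}$. These means form a tight sequence, hence $B_N/N\to0$ in probability. As $Z$ is continuous, the jump $(B_N-L_N)/N$ of $Z^N$ at $\theta_N$ also tends to $0$ in probability, and the claim follows.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{proof}

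Section~\ref{ss:1} fixes notation and stops the process when its mean becomes large. Section~\ref{ss:2} contains all generator calculations. In Section~\ref{ss:3} we show that $X^N$ is close to $\Poi(Z^N)$ in a norm which controls second moments (Proposition~\ref{P:poi}). This one estimate gives both the convergence of $Z^N$ (Section~\ref{ss:4}) and the joint convergence (Section~\ref{ss:5}).

\subsection{Notation and localization}\label{ss:1}

\begin{definition}[Moments and distances from the Poisson law]\label{def}
For $x\in\PN$ and $s\in[0,1]$ put
\[
\rho_1(x):=\sum_kkx_k,\qquad \rho_2(x):=\sum_kk(k-1)x_k,\qquad \psi_s(x):=\sum_k(1-s)^kx_k .
\]
For $x\in E_N$ let $\pi(x):=\Poi(\rho_1(x))$. We compare $x$ with $\pi(x)$ by means of
\begin{align*}
D(x)&:=\rho_2(x)-\rho_1^2(x)=\sum_k(1+k^2)\big(x_k-\pi_k(x)\big),\\
\phi_s(x)&:=\psi_s(x)-e^{-s\rho_1(x)}=\psi_s(x)-\psi_s(\pi(x)),\\
R(x)&:=\sum_k(1+k^2)\,|x_k-\pi_k(x)|.
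\end{align*}
Note that $|D|\le R$ and $|\phi_s|\le1$. The distance $\|x-y\|:=\sum_k|x_k-y_k|$ metrizes $\PN$.
\end{definition}

Replacing $X_0^N$ by $e_0$ on the event $\{Z^N_0>z+1\}$, whose probability tends to $0$, affects neither \eqref{init} nor the conclusion of the theorem. So we assume $Z_0^N\le z+1$. A type present in $x\in E_N$ is at most $N\rho_1(x)$, whence $\rho_2(X_0^N)/N\le(z+1)^2$. By \eqref{init} and bounded convergence,
\begin{equation}\label{init2}
\E[\rho_2(X_0^N)]/N\xrightarrow{N\to\infty}0.
\end{equation}

Fix $K>z+1$ and $T>0$, and define
\[
\tau_N:=T\wedge\inf\{t\ge0:Z^N_t\ge K\},\qquad
\mu_N(f):=\E\Big[\int_0^{\tau_N}f(X^N_t)\,dt\Big].
\]
Then $\mu_N$ is a measure of mass at most $T$ on the finite set $\{x\in E_N:\rho_1(x)<K\}$. Let $G^N$ be the generator of $X^N$. Only finitely many states can be visited up to and including time $\tau_N$. Hence $f(X^N_{t\wedge\tau_N})-\int_0^{t\wedge\tau_N}G^Nf(X^N_r)\,dr$ is a martingale for every $f:E_N\to\mathbb R$. In particular,
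\begin{equation}\label{dynkin}
\mu_N(-G^Nf)\le\E[f(X^N_0)]\qquad\text{for all }f\ge0.
\end{equation}

\subsection{A drift inequality for the generator of $X^N$}\label{ss:2}

Under $\E_x$, let $A,A',A''$ be independent with law $x$. Given these, let $B$ be binomial with parameters $A'+A''$ and $\tfrac12$. Thus $A$ is the type that disappears at a reproduction event and $B$ is the type of the newborn. By \eqref{rates},
\begin{equation}\label{gen}
G^Nf(x)=\frac{N^2}2\,\E_x\Big[f\Big(x+\frac{e_B-e_A}N\Big)-f(x)\Big].
\end{equation}

\begin{lemma}\label{L:gen}
Let $q(x):=\tfrac12\E_x[(B-A)^2]$ and $s\in[0,1]$. On $E_N$ we have
\begin{equation}\label{identities}
G^N\rho_1=0,\quad\;
G^N\rho_1^2=q=\rho_1+\tfrac34D,\quad\;
G^N\rho_2=-\tfrac N4D,\quad\;
G^N\psi_s=\tfrac N2(\psi_{s/2}^2-\psi_s),
\end{equation}
and
\begin{equation}\label{drift}
G^N\phi_s^2\le\tfrac N2\big(4\phi_{s/2}^2-\phi_s^2\big)+5q.
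\end{equation}
\end{lemma}

\begin{proof}
Conditioning on $S:=A'+A''$ gives $\E_x[B]=\rho_1$ and
\[
\E_x[B(B-1)]=\tfrac14\E_x[S(S-1)]=\tfrac12(\rho_2+\rho_1^2),\qquad
\E_x[(1-s)^B]=\E_x[(1-\tfrac s2)^S]=\psi_{s/2}^2.
\]
For $f(x)=\sum_kh(k)x_k$, formula \eqref{gen} reads $G^Nf(x)=\frac N2\E_x[h(B)-h(A)]$. This yields the identities for $\rho_1$, $\rho_2$ and $\psi_s$. The jump $(B-A)/N$ of $\rho_1$ is centred, so $G^N\rho_1^2=q$. Since $A$ and $B$ are independent,
\[
2q=\mathrm{Var}_x(A)+\mathrm{Var}_x(B)=(\rho_1+D)+(\rho_1+\tfrac12D),
\]
and \eqref{identities} is proved.

Each of $\psi_s$ and $e^{-s\rho_1}$ jumps by at most $|B-A|/N$. So $\phi_s$ jumps by at most $2|B-A|/N$, and \eqref{gen} gives $G^N\phi_s^2\le2\phi_sG^N\phi_s+4q$. Taylor's formula and $\E_x[B-A]=0$ give $|G^Ne^{-s\rho_1}|\le q/2$. Therefore
\[
G^N\phi_s^2\le N\phi_s\,(\psi_{s/2}^2-\psi_s)+5q.
\]
Now $\psi_{s/2}^2-\psi_s=(\psi_{s/2}+e^{-s\rho_1/2})\,\phi_{s/2}-\phi_s$, and the factor in parentheses lies in $[0,2]$. Hence
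\[
\phi_s\,(\psi_{s/2}^2-\psi_s)\le2|\phi_s\phi_{s/2}|-\phi_s^2\le2\phi_{s/2}^2-\tfrac12\phi_s^2,
\]
which proves \eqref{drift}.
\end{proof}

\subsection{Poisson approximation}\label{ss:3}

\begin{proposition}\label{P:poi}
For all $K>z+1$ and $T>0$ we have $\mu_N(R)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the second moment.} By \eqref{dynkin} with $f=\rho_2$, together with \eqref{identities} and \eqref{init2},
\begin{equation}\label{onesided}
\mu_N(D)\le\tfrac4N\,\E[\rho_2(X^N_0)]=o(1).
\end{equation}
Consequently $\mu_N(q)\le KT+o(1)$ and $\mu_N(\rho_2)\le K^2T+o(1)$.

\smallskip\noindent
\emph{Step 2: generating functions.} By \eqref{dynkin} with $f=\phi_s^2$, together with \eqref{drift},
\[
\mu_N(\phi_s^2)\le4\mu_N(\phi_{s/2}^2)+\tfrac2N\big(1+5\mu_N(q)\big).
\]
So $a(s):=\limsup_N\mu_N(\phi_s^2)$ satisfies $a(s)\le4a(s/2)$. On the other hand, we have
\[
0\le(1-s)^k-1+ks\le\min\{ks,\tbinom k2s^2\},\qquad
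0\le e^{-u}-1+u\le\min\{u,\tfrac12u^2\}
\]
for $k\in\mathbb N_0$ and $u\ge0$. Averaging the first with respect to $x$ and taking $u=s\rho_1(x)$ in the second, we get both $|\phi_s|\le s\rho_1$ and $|\phi_s|\le\frac12s^2(\rho_2+\rho_1^2)$. The product of these two bounds and Step~1 give $a(s)\le K^3Ts^3$. Thus, for every $n$,
\[
a(s)\le4^na(2^{-n}s)\le2^{-n}K^3T.
\]
It follows that $\mu_N(\phi_s^2)\to0$ for all $s\in[0,1]$.

\smallskip\noindent
\emph{Step 3: single weights.} Fix $k\in\mathbb N_0$ and $\varepsilon>0$. The set $\mathcal K:=\{x\in\PN:\rho_1(x)\le K\}$ is tight and closed, hence compact. The function $H(x,y):=\int_0^1(\psi_s(x)-\psi_s(y))^2ds$ is continuous and vanishes only if $x=y$. So it is bounded below by some $\eta>0$ on the compact set $\{(x,y)\in\mathcal K^2:|x_k-y_k|\ge\varepsilon\}$, and $|x_k-y_k|\le\varepsilon+H(x,y)/\eta$ on all of $\mathcal K^2$. Taking $y=\pi(x)$ we obtain
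\[
\mu_N(|x_k-\pi_k|)\le\varepsilon T+\frac1\eta\int_0^1\mu_N(\phi_s^2)\,ds .
\]
The integral tends to $0$ by Step~2 and bounded convergence. As $\varepsilon$ was arbitrary, $\mu_N(|x_k-\pi_k|)\to0$.

\smallskip\noindent
\emph{Step 4: Scheff\'e's identity.} Since $|u|=u+2(-u)^+$,
\begin{equation}\label{scheffe}
\mu_N(R)=\mu_N(D)+2\sum_k(1+k^2)\,\mu_N\big((\pi_k-x_k)^+\big).
\end{equation}
The $k$th summand tends to $0$ by Step~3. It is at most $(1+k^2)\,TK^k/k!$, because $\pi_k\le K^k/k!$ on $\mathcal K$. So the sum tends to $0$ by dominated convergence, and \eqref{onesided} gives $\limsup_N\mu_N(R)\le0$.
\end{proof}

\subsection{The diffusion limit of $Z^N$}\label{ss:4}

We use the standard diffusion approximation theorem \citep[Chapter~7, Theorem~4.1]{EK}, in the following one-dimensional case without drift.

\begin{quote}
Let $\alpha:\mathbb R\to\mathbb R_+$ be continuous, and let the martingale problem for $f\mapsto\frac12\alpha f''$, $f\in\mathcal C_c^\infty(\mathbb R)$, be well posed among continuous processes. Let $Y^N$ be real c\`adl\`ag processes with $Y_0^N\to z$ in probability, and let $V^N$ be continuous non-decreasing processes, such that $Y^N$ and $(Y^N)^2-V^N$ are local martingales for the filtration generated by $(Y^N,V^N)$. Suppose that for all $K,T>0$, with $\sigma_N:=T\wedge\inf\{t:|Y^N_t|\vee|Y^N_{t-}|\ge K\}$,
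\begin{itemize}
\item[(i)] $\sup_{t\le\sigma_N}\big|V^N_t-\int_0^t\alpha(Y^N_r)\,dr\big|\to0$ in probability,
\item[(ii)] $\E\big[\sup_{t\le\sigma_N}|Y^N_t-Y^N_{t-}|^2\big]\to0$.
\end{itemize}
Then $Y^N$ converges in distribution, in the Skorokhod topology, to the solution of the martingale problem started at $z$.
\end{quote}

\begin{proposition}\label{P:feller}
$Z^N$ converges in distribution to $Z$ in the Skorokhod topology.
\end{proposition}

\begin{proof}
Take $\alpha(y)=y^+$. The martingale problem is well posed, since $\sqrt\alpha$ is $\frac12$-H\"older and of linear growth \citep{YW}, and its solution started at $z$ is $Z$. Take $Y^N=Z^N$ and $V^N_t=\int_0^tq(X^N_r)\,dr$. By \eqref{identities}, $Z^N$ and $(Z^N)^2-V^N$ are local martingales, localized by $\tau_N$ as $K,T\to\infty$. It suffices to check (i) and (ii) for $K>z+1$. The paths of $Z^N$ are piecewise constant, so $\sigma_N=\tau_N$.

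As $q-\rho_1=\frac34D$, the supremum in (i) has expectation at most $\frac34\mu_N(|D|)\le\mu_N(R)$. This tends to $0$ by Proposition~\ref{P:poi}.

For (ii), note that $|B-A|\le2\max\{A,A',A''\}$. Hence, if $\rho_1(x)\le K$,
\[
\E_x\big[(B-A)^2;\,|B-A|>2\sqrt N\big]\le12\sum_{k>\sqrt N}k^2x_k\le12R(x)+12\sum_{k>\sqrt N}k^2\frac{K^k}{k!}.
\]
The largest squared jump of $Z^N$ is at most $4/N$ plus the sum of those squared jumps that exceed $4/N$. Reproduction events occur at rate $N^2/2$ and change $Z^N$ by $(B-A)/N$, so
\[
\E\Big[\sup_{t\le\tau_N}|Z^N_t-Z^N_{t-}|^2\Big]\le\frac4N+6\mu_N(R)+6T\sum_{k>\sqrt N}k^2\frac{K^k}{k!}.
\]
This too tends to $0$ by Proposition~\ref{P:poi}.
\end{proof}

\subsection{Completion of the proof}\label{ss:5}

For $\xi,\xi'\in\mathcal D(\PN)$, let $d(\xi,\xi')$ be the supremum of $|\int f\,d\Gamma_\xi-\int f\,d\Gamma_{\xi'}|$ over all $1$-Lipschitz functions $f:[0,\infty)\times\PN\to[-1,1]$. This is the bounded Lipschitz distance between the occupation measures, so $d$ is a separable metric for convergence in measure. By the definition of $\Gamma_\xi$,
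\begin{equation}\label{metric}
d(\xi,\xi')\le\int_0^\infty e^{-t}\,\|\xi_t-\xi'_t\|\,dt .
\end{equation}
Skorokhod convergence implies convergence at almost every time. By \eqref{metric} and bounded convergence, the map $\zeta\mapsto\Poi(\zeta):=(\Poi(\zeta_t))_{t\ge0}$ is therefore continuous from $\mathcal D(\mathbb R_+)$ to $(\mathcal D(\PN),d)$. Proposition~\ref{P:feller} and the continuous mapping theorem give
\begin{equation}\label{joint}
\big(Z^N,\Poi(Z^N)\big)\Longrightarrow(Z,X).
\end{equation}
By optional stopping, $K\,\PP(\tau_N<T)\le\E[Z^N_{\tau_N}]\le z+1$. Splitting the integral in \eqref{metric} at $\tau_N$, we find
\[
\E\big[d\big(X^N,\Poi(Z^N)\big)\big]\le\mu_N(R)+2\,\E[e^{-\tau_N}]\le\mu_N(R)+2e^{-T}+\frac{2(z+1)}K .
\]
Let $N\to\infty$, using Proposition~\ref{P:poi}, and then $K,T\to\infty$. This shows that $d(X^N,\Poi(Z^N))\to0$ in probability. By Slutsky's theorem we may replace $\Poi(Z^N)$ by $X^N$ in \eqref{joint}, which proves Theorem~\ref{T1}. \qed

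\end{document}
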